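\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\aaa}{\mathfrak{A}}
\newcommand{\bbb}{\mathfrak{B}}
\newcommand{\ccc}{\mathfrak{C}}
\newcommand{\eee}{\mathfrak{E}}
\newcommand{\sss}{\mathfrak{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\CoAlg}{\mathsf{Ps}\textrm{-}\cT\textrm{-}\mathsf{CoAlg}}
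\newcommand{\Alg}{\mathsf{Ps}\textrm{-}\cT\textrm{-}\mathsf{Alg}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bi}{\mathrm{bi}}

\begin{document}
\title{On Biadjoint Triangles without Effective Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The biadjoint triangle theorem of Lucatelli Nunes lifts biadjoints along a left biadjoint $L$ under a hypothesis of effective descent. When the domain of $L$ has descent objects, we replace this hypothesis by a necessary and sufficient one. Biadjoints lift for all $2$-categories with descent objects exactly when each object is obtained from cofree objects by finitely many rounds of retracts and weighted bilimits, of any shape and size. There is a version for each regular cardinal.

We then study left biadjoints of continuous pseudofunctors with presentable domain. Here effective descent can be weakened to descent, but not to almost descent. Our counterexample shows that the adjoint triangle theorem for conservative functors fails in dimension two, even among locally small, complete and cocomplete $2$-categories.
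\end{abstract}

\section*{Introduction}

Consider a commutative triangle of pseudofunctors between $2$-categories
\begin{equation}\label{triangle}
\vcenter{\xymatrix{\aaa\ar[rr]^-{J}\ar[dr]_-{E}&&\bbb\ar[dl]^-{L}\\ &\ccc& }}
\end{equation}
with biadjunctions $L\dashv U$ and $E\dashv R$. We ask whether $J$ has a right biadjoint. Extending the theorem of Dubuc \cite{Dubuc}, Lucatelli Nunes \cite[Theorem 4.3]{LN1} proved that it does if and only if $\aaa$ has certain descent objects, under the hypothesis that some diagrams of categories $\cD^{JA}_Y$ are of effective descent. The hypothesis means that the comparison pseudofunctor $\cK$, from $\bbb$ to the pseudocoalgebras of $LU$, is an equivalence on the hom-categories $\bbb(JA,Y)$. In this paper we determine how far it can be weakened.

Our first result is a characterization. Say that an object of $\bbb$ has \emph{finite height} if it is obtained from the objects $UZ$ by taking weighted bilimits and retracts finitely many times. The weights are unrestricted and may even be large. Suppose that $\bbb$ has descent objects. We prove that $J$ has a right biadjoint in every triangle \eqref{triangle} in which $\aaa$ has descent objects if and only if every object of $\bbb$ has finite height. Thus $\aaa$ never needs the bilimits that were used to present the objects of $\bbb$. If products of fewer than $\kappa$ objects are also available, the exact condition is that every height be less than $\kappa$.

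The other two results concern the dual triangle, in which $U$ and $UJ$ have left biadjoints and a left biadjoint to $J$ is sought, when $\aaa$ is presentable. As in descent theory \cite{JT}, we speak of \emph{descent} when the comparison functors are fully faithful and of \emph{almost descent} when they are faithful. We prove that descent is enough: under this hypothesis, $J$ has a left biadjoint if and only if it preserves small bilimits. Nothing is assumed about $\bbb$ and $\ccc$, and $J$ is not assumed to be accessible.

For ordinary categories, Tholen \cite{Tholen} and Im and Kelly \cite{IK} proved adjoint triangle theorems in which $U$ is only conservative, subject to completeness and smallness conditions on the categories. In particular, $J$ has a left adjoint if $\aaa$ is locally presentable, $\bbb$ is complete and $U$ is conservative. This is the statement one would most like to have in dimension two, and we show that it is false. We construct a locally small, complete and cocomplete $2$-category $\bbb$, a conservative and locally faithful right biadjoint $U:\bbb\to\Gpd$, and a $2$-functor $J:\Gpd\to\bbb$ with $UJ\cong\Id$ which has no left biadjoint. So almost descent is not enough.

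The closest earlier generalization of \cite{LN1} is \cite{LN2}. There, descent objects are replaced by the bilimits of an arbitrary weight, and $\aaa$ is required to have the corresponding bilimits. Merlin \cite{Merlin} lifts a different biadjoint of the triangle by means of inverters. Lifting along a conservative right adjoint is known when the left adjoint generates its codomain under small colimits, as happens for presentable $\infty$-categories \cite[Section 2]{Yan}; see \cite[Lemma 3.22]{Zetto} for an instance of the argument. Our tower of iterated coalgebras is a variant of that of \cite{AT,MS,AHT}. For $\infty$-categories, Yanovski \cite{Yan} relates this tower to iterated colimits of free objects, and Section \ref{sec:height} is a bicategorical form of that idea. He also points out that the classical convergence arguments rely on faithfulness. Our counterexample shows that this obstacle is real already in dimension two.

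Section \ref{sec:pre} collects what we need from \cite{LN1} and proves two lemmas on retracts. Section \ref{sec:height} compares heights with the tower, and Section \ref{sec:main} proves the characterization (Theorem \ref{MAIN}). The theorem on descent (Theorem \ref{DESCENT}) is in Section \ref{sec:descent}, and the counterexample (Theorem \ref{COUNTER}) is in Section \ref{sec:almost}. Finally, Section \ref{sec:strict} applies these results to show that the hierarchy of heights does not collapse.

\section{Pseudocoalgebras and Retracts}\label{sec:pre}

We follow the terminology of \cite{Street,LN1} for pseudofunctors, biadjunctions and weighted bilimits. The word \emph{small} refers to a fixed Grothendieck universe, and all our $2$-categories belong to a larger one. Ordinals are small. A $2$-category is \emph{locally small} if its hom-categories are essentially small, and \emph{complete} if it has all small weighted bilimits. Products are understood as bilimits. A pseudofunctor is \emph{conservative} if it reflects equivalences.

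A \emph{retraction} of a $1$-cell $i:Y\to X$ is a $1$-cell $r$ with $ri\cong\id_Y$; if there is one, $Y$ is a \emph{retract} of $X$. Recall that $J:\aaa\to\bbb$ has a right biadjoint if and only if every $\bbb(J-,Y)$ is birepresentable. We write $\Delta$ for the $2$-category with three objects of \cite[Definition 3.1]{LN1}. Descent objects are the bilimits for a particular weight on $\Delta$.

The following statement contains the facts about them that we use. It is taken from Remark 5.3, Lemma 5.4, Proposition 5.7 and Corollary 5.10 of \cite{LN1}.

\begin{theo}[\cite{LN1}]\label{recall}
Let $L:\bbb\to\ccc$ be left biadjoint to $U$, with unit $\eta$ and counit $\varepsilon$, and let $\cT=LU$ be the induced pseudocomonad.
\begin{enumerate}
\item[(a)] The forgetful $2$-functor $\mathsf L:\CoAlg\to\ccc$ has a right biadjoint $\mathsf U$ with counit $\varepsilon$. There is a comparison pseudofunctor $\cK:\bbb\to\CoAlg$ with $\mathsf L\cK=L$ and $\cK U=\mathsf U$.
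\item[(b)] For objects $X,Y$ of $\bbb$, the biadjunction gives an augmented diagram
\[
\cD^X_Y:\quad\xymatrix@C=1.7pc{\bbb(X,Y)\ar[r]&\ccc(LX,LY)\ar@<1ex>[r]\ar@<-1ex>[r]&\ccc(LX,\cT LY)\ar[l]\ar@<1ex>[r]\ar[r]\ar@<-1ex>[r]&\ccc(LX,\cT^2LY)}
\]
whose comparison functor to the descent object is
\[\cK_{X,Y}:\bbb(X,Y)\to\CoAlg(\cK X,\cK Y).\]
\item[(c)] Let $M:\aaa\to\CoAlg$ be a pseudofunctor such that $\mathsf LM$ has a right biadjoint $R$. Each pseudocoalgebra $\mathsf z$ determines a diagram $\cA_{\mathsf z}:\Delta\to\aaa$ with vertices $R\mathsf{Lz}$, $R\cT\mathsf{Lz}$, $R\cT^2\mathsf{Lz}$. Then $M$ has a right biadjoint if and only if every $\cA_{\mathsf z}$ has a descent object, and these descent objects are the values of the right biadjoint.
\end{enumerate}
\end{theo}

\begin{defi}
The diagram $\cD^X_Y$ is of \emph{effective descent}, of \emph{descent} or of \emph{almost descent} if $\cK_{X,Y}$ is, respectively, an equivalence, fully faithful or faithful. The pseudofunctor $L$ is \emph{pseudoprecomonadic} if every $\cD^X_Y$ is of effective descent.

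We denote by $\Ret(L)$ the class of retracts of the objects $UZ$.
\end{defi}

\begin{lem}\label{ret}
Let $L\dashv U$ be a biadjunction.
\begin{enumerate}
\item[(a)] An object $Y$ is in $\Ret(L)$ if and only if $\eta_Y$ has a retraction. The class $\Ret(L)$ is closed under the products that exist in $\bbb$.
\item[(b)] If $Y\in\Ret(L)$, then $\cD^X_Y$ is of effective descent for every $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Any $i:Y\to UZ$ is isomorphic to $U(i')\eta_Y$ for some $i'$. If $r$ is a retraction of $i$, then $rU(i')$ is one of $\eta_Y$. The converse is clear.

Let $Y$ be a product with projections $p_k:Y\to Y_k$, and let $r_k$ be a retraction of $\eta_{Y_k}$. Choose $r:ULY\to Y$ with $p_kr\cong r_kUL(p_k)$. Then $p_kr\eta_Y\cong r_k\eta_{Y_k}p_k\cong p_k$ for all $k$, so $r\eta_Y\cong\id_Y$.

(b) Consider
\[
\bbb(X,UZ)\xrightarrow{\ \cK_{X,UZ}\ }\CoAlg(\cK X,\mathsf UZ)\xrightarrow{\ \varepsilon_Z\circ\mathsf L(-)\ }\ccc(LX,Z).
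\]
The second functor is an equivalence because $\mathsf L\dashv\mathsf U$, and the composite is one because $L\dashv U$. Hence $\cK_{X,UZ}$ is an equivalence. If $i:Y\to UZ$ has a retraction $r$, pseudonaturality shows that $r_*\circ\cK_{X,UZ}^{-1}\circ(\cK i)_*$ is a pseudoinverse of $\cK_{X,Y}$.
\end{proof}

\begin{lem}\label{anyshape}
Let $Y$ be a retract of a weighted bilimit, possibly large, of a diagram with vertices in $\Ret(L)$. Then the pseudonatural transformation
\[\cK_{-,Y}:\bbb(-,Y)\to\CoAlg(\cK-,\cK Y)\]
has a retraction.
\end{lem}

\begin{proof}
First let $Y=\{\cW,D\}_\bi$, with $\cW:\sss\to\CAT$ and $D:\sss\to\bbb$. The universal cone and its image under $\cK$ give the vertical arrows of the square
\[
\xymatrix{
\bbb(X,Y)\ar[r]^-{\cK_{X,Y}}\ar[d]&\CoAlg(\cK X,\cK Y)\ar[d]\\
[\sss,\CAT]_{PS}(\cW,\bbb(X,D-))\ar[r]&[\sss,\CAT]_{PS}(\cW,\CoAlg(\cK X,\cK D-)).}
\]
Its arrows are pseudonatural in $X$, and it commutes up to an invertible modification. The left arrow is an equivalence by the definition of bilimit, and the bottom arrow is one by Lemma \ref{ret}(b). So the top arrow has a pseudonatural retraction $q$.

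If now $i:Y'\to Y$ has a retraction $r$, then $r_*\circ q\circ(\cK i)_*$ is a retraction of $\cK_{-,Y'}$.
\end{proof}

\section{Height}\label{sec:height}

In this section we fix a biadjunction $L\dashv U$, with $L:\bbb\to\ccc$. We define heights by means of arbitrary bilimits, and then show that descent objects and products suffice to compute them.

\begin{defi}[Height]
Define increasing classes $\cH_\alpha$ of objects of $\bbb$ as follows.
\begin{itemize}
\item $\cH_0=\Ret(L)$.
\item $\cH_{\alpha+1}$ consists of the retracts of weighted bilimits, possibly large, of diagrams with vertices in $\cH_\alpha$.
\item For a limit ordinal $\lambda$, the class $\cH_\lambda$ consists of the retracts of products of objects of $\bigcup_{\alpha<\lambda}\cH_\alpha$.
\end{itemize}
The \emph{height} of $Y$ is the least $\alpha$ with $Y\in\cH_\alpha$, if there is one.
\end{defi}

If $L$ is pseudoprecomonadic, every $Y$ is the descent object of a diagram of objects $UZ$ \cite[Corollary 6.2]{LN1}, and so has height at most $1$.

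\begin{defi}
Let $\kappa$ be an infinite regular cardinal, either small or equal to the cardinality $\infty$ of the universe. A class $\Phi$ of small weights is \emph{$\kappa$-admissible} if:
\begin{itemize}
\item it contains the weight for descent objects;
\item when $\kappa>\omega$, it contains the weights for products of fewer than $\kappa$ objects;
\item the domain of each of its members has fewer than $\kappa$ objects.
\end{itemize}
A $2$-category is \emph{$\Phi$-complete} if it has all bilimits with weights in $\Phi$.
\end{defi}

The main example is $\kappa=\omega$, with $\Phi$ consisting of the descent weight alone. The class of all small weights is $\infty$-admissible.

\begin{defi}[Tower]\label{tower}
Let $\Phi$ be $\kappa$-admissible and let $\bbb$ be $\Phi$-complete. We define biadjunctions $L_\alpha\dashv U_\alpha$, with $L_\alpha:\bbb\to\ccc_\alpha$, for $\alpha<\kappa$. The first is $L\dashv U$.

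Let $\ccc_{\alpha+1}$ be the $2$-category of pseudocoalgebras of $L_\alpha U_\alpha$, and let $L_{\alpha+1}$ be the comparison pseudofunctor. By Theorem \ref{recall}(c), it has a right biadjoint $U_{\alpha+1}$ whose values are descent objects of diagrams of values of $U_\alpha$.

At a limit ordinal $\lambda$, put
\[
\ccc_\lambda=\prod_{\alpha<\lambda}\ccc_\alpha,\qquad L_\lambda Y=(L_\alpha Y)_{\alpha<\lambda},\qquad U_\lambda\big((Z_\alpha)_{\alpha<\lambda}\big)=\prod_{\alpha<\lambda}U_\alpha Z_\alpha .
\]
We write $\cD^X_Y[\alpha]$ for the diagram associated with $L_\alpha\dashv U_\alpha$. Its comparison functor is $(L_{\alpha+1})_{X,Y}$.
\end{defi}

\begin{prop}\label{recognition}
In the setting of Definition \ref{tower}, $\cH_\alpha=\Ret(L_\alpha)$ for every $\alpha<\kappa$. In particular, if $Y$ has height at most $\alpha$, then $\cD^X_Y[\alpha]$ is of effective descent for every $X$.
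\end{prop}

\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ is the definition.

Let $Y\in\cH_{\alpha+1}$. By the inductive hypothesis and Lemma \ref{anyshape} applied to $L_\alpha$, the pseudofunctor $\bbb(-,Y)$ is a retract of
\[\ccc_{\alpha+1}(L_{\alpha+1}-,L_{\alpha+1}Y)\simeq\bbb(-,U_{\alpha+1}L_{\alpha+1}Y).\]
The bicategorical Yoneda lemma gives $Y\in\Ret(L_{\alpha+1})$. Conversely, the values of $U_{\alpha+1}$ are descent objects of diagrams in $\cH_\alpha$, so their retracts are in $\cH_{\alpha+1}$.

Let $\lambda$ be a limit ordinal. The formula for $U_\lambda$ gives $\Ret(L_\lambda)\subseteq\cH_\lambda$. For $\alpha<\lambda$, the unit $Y\to U_\alpha L_\alpha Y$ factors through the unit $Y\to U_\lambda L_\lambda Y$. So, by Lemma \ref{ret}(a), $\Ret(L_\lambda)$ contains each $\Ret(L_\alpha)$ and is closed under products. It therefore contains $\cH_\lambda$.

The last assertion is Lemma \ref{ret}(b) for $L_\alpha$.
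\end{proof}

\section{Biadjoint Triangles}\label{sec:main}

In this section we characterize the left biadjoints along which biadjoints lift. Let $\Phi$ be $\kappa$-admissible and let $\bbb$ be $\Phi$-complete. By a \emph{biadjoint triangle over $L$} we mean a pseudofunctor $J:\aaa\to\bbb$ such that $LJ$ has a right biadjoint $R$.

Given such a triangle, we try to construct right biadjoints $R_\alpha$ to $L_\alpha J$, starting from $R_0=R$. By Theorem \ref{recall}(c), once $R_\alpha$ is given, $R_{\alpha+1}$ exists if and only if the diagrams $\cA_{\mathsf z}$, for $\mathsf z$ in $\ccc_{\alpha+1}$, have descent objects. At a limit ordinal, $R_\lambda$ exists if and only if the products $\prod_{\alpha<\lambda}R_\alpha Z_\alpha$ exist. If the construction can be carried out for all $\alpha<\kappa$, we say that $\aaa$ \emph{has the bilimits required by $J$}. This holds whenever $\aaa$ is $\Phi$-complete.

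\begin{prop}[Iterated Biadjoint Triangle]\label{iterated}
Let $J:\aaa\to\bbb$ be a biadjoint triangle over $L$.
\begin{enumerate}
\item[(a)] Suppose that $\aaa$ has the bilimits required by $J$, that $\alpha<\kappa$, and that $\cD^{JA}_Y[\alpha]$ is of effective descent for all $A$. Then $R_{\alpha+1}L_{\alpha+1}Y$ birepresents $\bbb(J-,Y)$.
\item[(b)] Suppose that for each $Y$ there is $\alpha<\kappa$ such that $\cD^{JA}_Y[\alpha]$ is of effective descent for all $A$. Then $J$ has a right biadjoint if and only if $\aaa$ has the bilimits required by $J$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), we have pseudonatural equivalences
\[
\bbb(J-,Y)\simeq\ccc_{\alpha+1}(L_{\alpha+1}J-,L_{\alpha+1}Y)\simeq\aaa(-,R_{\alpha+1}L_{\alpha+1}Y).
\]
This also gives sufficiency in (b). If $J\dashv G$, then $L_\alpha J\dashv GU_\alpha$ for every $\alpha<\kappa$, which gives necessity.
\end{proof}

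\begin{theo}[Biadjoint Triangle Characterization]\label{MAIN}
Let $\Phi$ be $\kappa$-admissible, let $\bbb$ be $\Phi$-complete, and let $L:\bbb\to\ccc$ be left biadjoint to $U$. For an object $Y$ of $\bbb$, the following are equivalent.
\begin{enumerate}
\item For every biadjoint triangle $J:\aaa\to\bbb$ over $L$ with $\aaa$ $\Phi$-complete, $\bbb(J-,Y)$ is birepresentable.
\item $Y$ has height less than $\kappa$.
\item There is $\alpha<\kappa$ such that $\cD^X_Y[\alpha]$ is of effective descent for all $X$.
\item $Y$ is in the closure of the objects $UZ$ under equivalences, descent objects and, if $\kappa>\omega$, products of fewer than $\kappa$ objects.
\end{enumerate}
Consequently, every biadjoint triangle over $L$ with $\Phi$-complete domain has a right biadjoint if and only if every object of $\bbb$ has height less than $\kappa$. The right biadjoint then sends an object $Y$ of height $\alpha$ to $R_{\alpha+1}L_{\alpha+1}Y$.
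\end{theo}

\begin{proof}
Let $\cH$ be the class of objects of height less than $\kappa$. It is closed under retracts. Since $\kappa$ is regular, it is also closed under weighted bilimits of diagrams with fewer than $\kappa$ vertices. This gives (4)$\Rightarrow$(2).

The implication (2)$\Rightarrow$(3) is Proposition \ref{recognition}, and (3)$\Rightarrow$(1) is Proposition \ref{iterated}(a). If (3) holds, the Yoneda lemma gives $Y\simeq U_{\alpha+1}L_{\alpha+1}Y$. By induction, the values of every $U_\beta$ lie in the closure described in (4). Hence (3)$\Rightarrow$(4).

It remains to prove (1)$\Rightarrow$(2). Let $\Lambda$ be the lattice of subsets of $\top=\{0,1\}$. Let $\aaa$ be the full sub-$2$-category of $\bbb\times\Lambda$ on the pairs $(X,t)$ such that
\[t\neq\top\qquad\text{or}\qquad X\in\cH,\]
and let $J$ be the first projection. Then $Z\mapsto(UZ,\top)$ is right biadjoint to $LJ$.

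We check that $\aaa$ is $\Phi$-complete. Take $\cW:\sss\to\CAT$ in $\Phi$ and a diagram $(D,d):\sss\to\aaa$. Let $\sss'$ be the full sub-$2$-category of the objects $s$ with $\cW s$ nonempty. No $1$-cell leaves $\sss'$, so $\cW$-weighted cones are the same as weighted cones over the restriction to $\sss'$. The bilimit of $(D,d)$ in $\bbb\times\Lambda$ is therefore
\[
\Big(\{\cW|_{\sss'},D|_{\sss'}\}_\bi,\ \bigcap_{s\in\sss'}ds\Big).
\]
If its second coordinate is $\top$, then $Ds\in\cH$ for all $s\in\sss'$, and so its first coordinate is in $\cH$. Thus the bilimit lies in $\aaa$.

By (1), some $(X,t)$ birepresents $\bbb(J-,Y)$, with universal $1$-cell $e:X\to Y$. For $k=0,1$, the identity $J(Y,\{k\})\to Y$ factors through $e$, up to isomorphism, by way of a $1$-cell $(Y,\{k\})\to(X,t)$. Hence $Y$ is a retract of $X$, and $t$ contains both $0$ and $1$. It follows that $X\in\cH$, and so $Y\in\cH$.
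\end{proof}

\begin{coro}\label{finite}
Let $\bbb$ have descent objects and let $L:\bbb\to\ccc$ be a left biadjoint. The following are equivalent.
\begin{enumerate}
\item Whenever $\aaa$ has descent objects and $J:\aaa\to\bbb$ is such that $LJ$ has a right biadjoint, $J$ has a right biadjoint.
\item Every object of $\bbb$ has finite height.
\end{enumerate}
\end{coro}

At height one, we need no assumption on the bilimits of $\bbb$.

\begin{prop}\label{one}
Let $\bbb$ be any $2$-category and let $J:\aaa\to\bbb$ be a biadjoint triangle over $L$. Suppose that every object of $\bbb$ has height at most $1$, that $\aaa$ has descent objects, and that retracts of birepresentable pseudofunctors $\aaa^\op\to\CAT$ are birepresentable. Then $J$ has a right biadjoint.
\end{prop}

\begin{proof}
By Theorem \ref{recall}(c), $\cK J$ has a right biadjoint $R_1$. By Lemma \ref{anyshape}, $\bbb(J-,Y)$ is a retract of $\aaa(-,R_1\cK Y)$.
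\end{proof}

\begin{rem}
We do not know whether Proposition \ref{one} extends to larger finite heights. The implication (1)$\Rightarrow$(2) of Corollary \ref{finite} does need some assumption on $\bbb$.

Indeed, let $\ccc$ be the category of the ordered sets $[0]$ and $[1]$. The two maps $[0]\to[1]$ extend to a diagram $\Delta\to\ccc$ which has no descent cone. Hence no left biadjoint into $\ccc$ has a domain with descent objects, and (1) holds vacuously for the projection $L:\ccc\times\{0<1\}\to\ccc$. However, the objects $(Z,0)$ have no height.
\end{rem}

All the results above have duals, obtained by reversing $1$-cells. They concern a right biadjoint $U:\bbb\to\ccc$, its left biadjoint $L$, and the comparison $\cK:\bbb\to\Alg$, where $\cT=UL$. Heights are then defined by bicolimits and coproducts, starting from the objects $LZ$. We write $\overline{\cD}{}^{Y}_{X}$ for the dual diagram, whose comparison functor is $\cK_{Y,X}$. The remaining sections use this variance.

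\section{Descent}\label{sec:descent}

In this section we weaken effective descent to descent in the dual biadjoint triangle theorem \cite[Theorem 4.4]{LN1}. Discarding the noninvertible $2$-cells of a $2$-category $\aaa$ gives a $(2,1)$-category $\aaa^{\cong}$, which we regard as an $\infty$-category. We call $\aaa$ \emph{presentable} if it is locally small, complete and cocomplete, and $\aaa^{\cong}$ is presentable in the sense of \cite[Section 5.5]{HTT}. Examples are the $2$-categories of small categories and of small groupoids, and all locally presentable categories.

The main step is no harder for $\infty$-categories. The object $QX$ in its proof is a higher analogue of Isbell's dominion \cite{Isbell}. We use two known results:
\begin{itemize}
\item a locally small and complete $\infty$-category with a small weakly initial set of objects has an initial object \cite[Proposition 2.3.2]{NRS};
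\item restriction along a functor $\pi$ does not change limits if all the comma categories $\pi/d$ are weakly contractible \cite[Theorem 4.1.3.1]{HTT}.
\end{itemize}

\begin{prop}\label{cosieve}
Let $\cX$ be a presentable $\infty$-category. Let $\cP$ be a full subcategory which is closed under small limits and contains every object that receives a morphism from an object of $\cP$. Then $\cP$ has an initial object.
\end{prop}

\begin{proof}
Let $\mathbf\Delta$ be the simplex category, and write $S\cdot X$ for the coproduct of copies of $X$ indexed by a finite set $S$. Define $Q:\cX\to\cX$ by
\[QX=\lim_{[n]\in\mathbf\Delta}\ [n]\cdot X .\]
There is a projection $QX\to X$. If $X\in\cP$, then each $[n]\cdot X$ is in $\cP$, and hence so is $QX$. Thus the objects $QX$ with $X\in\cP$ form a weakly initial class in $\cP$. It suffices to show that, up to equivalence, $Q$ takes only a small set of values.

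First we show that $Qf\simeq Qg$ for any two parallel morphisms $f,g$. It is enough to treat the coprojections $i_0,i_1:X\to X\amalg X$. Let $\pi:\mathbf\Delta_{/[1]}\to\mathbf\Delta$ be the projection. The comma category $\pi/[m]$ is the category of simplices of the nerve of $[1]\times[m]$, which is weakly contractible. So the restriction map $\pi^*$ on limits is an equivalence.

For $\theta:[n]\to[1]$, the function $j\mapsto(j,\theta j)$ induces
\[h_\theta:[n]\cdot X\to([n]\times[1])\cdot X\simeq[n]\cdot(X\amalg X),\]
naturally in $\theta$. The constant maps give sections $s_0,s_1$ of $\pi$. Both $s_0^*$ and $s_1^*$ are inverse to $\pi^*$, and the restriction of $h$ along $s_k$ is induced by $i_k$. Therefore
\[Qi_k\simeq(\pi^*)^{-1}\circ\lim h\circ\pi^*\qquad(k=0,1),\]
as claimed. In particular:
\begin{center}
$(\ast)$\quad if $f:X\to X'$ and there is any morphism $X'\to X$, then $Qf$ is an equivalence.
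\end{center}

Choose an uncountable regular cardinal $\lambda$ such that $\cX$ is $\lambda$-compactly generated. In $\cX$, $\lambda$-filtered colimits commute with $\lambda$-small limits. Since $\mathbf\Delta$ is countable, $Q$ preserves $\lambda$-filtered colimits. Fix a small set $\Sigma$ of representatives of the $\lambda$-compact objects.

Given $X$, let $X'$ be the coproduct of those members of $\Sigma$ which admit a morphism to $X$, each taken once. There is a morphism $X'\amalg X\to X$, so $(\ast)$ gives $QX\simeq Q(X'\amalg X)$.

Now write $X$ as a $\lambda$-filtered colimit of $\lambda$-compact objects $C_i$. Each $C_i$ admits a morphism to $X'$, so $QX'\to Q(X'\amalg C_i)$ is an equivalence by $(\ast)$. Passing to the colimit gives $QX'\simeq Q(X'\amalg X)$. Hence $QX\simeq QX'$, and $X'$ is determined by a subset of $\Sigma$.
\end{proof}

\begin{lem}\label{sub}
Let $\aaa$ be presentable and let $P:\aaa\to\CAT$ be a pseudofunctor which preserves small weighted bilimits. If there is a pseudonatural transformation $m:P\to\aaa(A_0,-)$ with fully faithful components, then $P$ is birepresentable.
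\end{lem}

\begin{proof}
The coslice $\cX=A_0/\aaa^{\cong}$ is presentable \cite[Proposition 5.5.3.11]{HTT}. Let $\cP$ be its full subcategory on the $1$-cells $A_0\to A$ in the essential image of $m_A$. By pseudonaturality, an object which receives a morphism from $\cP$ is in $\cP$.

Limits in $\cX$ are computed as conical bilimits in $\aaa$. Let $f_i:A_0\to A_i$ be a small diagram in $\cP$, with limit $f$. Since the $m_{A_i}$ are fully faithful, the cone $(f_i)$ lifts, together with its coherence isomorphisms, to an object of $\lim PA_i\simeq P(\lim A_i)$. Hence $f\in\cP$.

By Proposition \ref{cosieve}, $\cP$ has an initial object, say $m(p)$ with $p\in PA_1$. Now $\cP$ is equivalent to the $(2,1)$-category of elements of the functor which sends $A$ to the maximal subgroupoid of $PA$. So initiality says that the functors
\[\aaa(A_1,A)\to PA,\qquad g\mapsto P(g)(p),\]
induce equivalences of maximal subgroupoids. Apply this to the cotensor of $A$ with the arrow category. We find that they also induce equivalences between the maximal subgroupoids of the categories of arrows. They are therefore equivalences.
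\end{proof}

\begin{theo}[Biadjoint Triangle under Descent]\label{DESCENT}
Let
\[
\xymatrix{\aaa\ar[rr]^-{J}\ar[dr]_-{R}&&\bbb\ar[dl]^-{U}\\ &\ccc& }
\]
be a commutative triangle of pseudofunctors, where $\aaa$ is presentable and $R$, $U$ have left biadjoints. Suppose that $\overline{\cD}{}^{Y}_{JA}$ is of descent for all objects $Y$ of $\bbb$ and $A$ of $\aaa$. Then $J$ has a left biadjoint if and only if it preserves small weighted bilimits.
\end{theo}

\begin{proof}
Right biadjoints preserve bilimits, so only sufficiency needs proof. Since $\aaa$ has codescent objects, the dual of Theorem \ref{recall}(c) gives a left biadjoint $E_1$ to $\cK J$. For each $Y$, the transformation
\[
\bbb(Y,J-)\to\Alg(\cK Y,\cK J-)\simeq\aaa(E_1\cK Y,-)
\]
has fully faithful components, and its domain preserves small weighted bilimits. By Lemma \ref{sub}, the domain is birepresentable.
\end{proof}

\begin{coro}\label{conservative}
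In the setting of Theorem \ref{DESCENT}, if $\bbb$ is complete and $U$ is conservative, then $J$ has a left biadjoint.
\end{coro}

\begin{proof}
Both $U$ and $UJ$ preserve bilimits. So $U$ sends the comparison $J\{\cW,D\}_\bi\to\{\cW,JD\}_\bi$ to an equivalence, and the comparison is itself an equivalence.
\end{proof}

\begin{rem}
Some smallness condition on $\aaa$ is needed in Theorem \ref{DESCENT}. Let $\aaa$ be the ordered class of ordinals followed by its opposite, which is complete and cocomplete. Let $J:\aaa\to\{0<1\}$ collapse each of the two parts, and let $\ccc$ be terminal. All the diagrams are of descent and $J$ preserves small limits, but it has no left adjoint.
\end{rem}

\section{Almost Descent}\label{sec:almost}

Between ordinary categories, a conservative right adjoint with complete domain is faithful. So in dimension one the descent hypothesis of Corollary \ref{conservative} holds automatically. In this section we show that in dimension two it cannot be omitted, or even replaced by almost descent.

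The example is modelled on algebras with a transfinite sequence of partial operations, each defined on the fixed points of the previous ones, as in \cite{MS}. We replace the operations by actions of larger and larger simple groups, and fixed points by homotopy fixed points.

All $2$-cells in this section are invertible, and all limits and colimits are bicategorical. We write $\Gpd$ for the $2$-category of small groupoids and $[V,W]$ for functor groupoids. For a group $H$, we write $BH$ for the corresponding groupoid with one object. An \emph{action} of $H$ on $V$ is a pseudofunctor $BH\to\Gpd$ with value $V$, and $V^{hH}$ denotes its limit.

\subsection{Iterated fixed points}

For each ordinal $\alpha$, let $\GG_\alpha$ be the group of finitely supported even permutations of a set of cardinality $\aleph_\alpha$. It is simple and locally finite, and has cardinality $\aleph_\alpha$.

Call a groupoid $W$ \emph{$\sigma$-null} if, for $\alpha\geq\sigma$, every homomorphism from $\GG_\alpha$ to an automorphism group of $W$ is trivial. Equivalently, $W\to[B\GG_\alpha,W]$ is invertible for $\alpha\geq\sigma$. By simplicity, every small groupoid is $\sigma$-null for some $\sigma$.

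Let $\DD$ be the category whose objects are the ordinals, with
\[
\DD(\beta,\alpha)=\GG_\beta\quad\text{if }\alpha\leq\beta,\qquad\qquad\DD(\beta,\alpha)=\emptyset\quad\text{otherwise}.
\]
The composite $h\circ g$ of $g:\gamma\to\beta$ and $h:\beta\to\alpha$ is $hg$ if $\beta=\gamma$, and $g$ if $\beta<\gamma$. We write $u_{\beta\alpha}:\beta\to\alpha$ for the arrow given by $1\in\GG_\beta$, and $\DD_I$ for the full subcategory on a class $I$ of ordinals.

A \emph{diagram} is a pseudofunctor $X:\DD\to\Gpd$, with values denoted by $X_\alpha$. We write $\Hom(X,N)$ for the groupoid of pseudonatural transformations between diagrams. For $\beta>0$, the arrows $u_{\beta\alpha}$ form a cone over $\DD_{<\beta}$. They induce a functor
\[m_\beta:X_\beta\to M_\beta X:=\lim_{\DD_{<\beta}}X .\]

\begin{defi}
A diagram is \emph{stationary from $\sigma$} if its restriction to $\DD_{\geq\sigma}$ is equivalent to the constant diagram at a $\sigma$-null groupoid. Let $\eee$ be the $2$-category of diagrams which are stationary from some $\sigma$. Let $\bbb$ be its full sub-$2$-category on those for which every $m_\beta$ is an equivalence. Define $U:\bbb\to\Gpd$ by $UX=X_0$.
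\end{defi}

\begin{lem}\label{limits}
\begin{enumerate}
\item[(a)] If $I\subseteq I'$ is cofinal as an ordered class, restriction from $\DD_{I'}$ to $\DD_I$ does not change limits. In particular, $M_{\beta+1}X\simeq X_\beta^{h\GG_\beta}$.
\item[(b)] If $W$ is $\sigma$-null and $I$ is a nonempty class of ordinals $\geq\sigma$, the diagonal $W\to\lim_{\DD_I}W$ is an equivalence.
\item[(c)] If $X$ is stationary from $\sigma$, then $m_\beta$ is an equivalence for all $\beta>\sigma$, and so is the projection $\lim_\DD X\to X_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\in I'$, the objects of $\DD_I/\alpha$ are the pairs $(\beta,h)$ with $\alpha\leq\beta\in I$ and $h\in\GG_\beta$. There is exactly one arrow $(\gamma,g)\to(\beta,h)$ if $\gamma\geq\beta$, and none otherwise. So $\DD_I/\alpha$ is equivalent to a nonempty linear order, and is weakly contractible. This proves (a).

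If $I$ has a greatest element, (b) follows from (a) and the definition of $\sigma$-null. In general, $\DD_I$ is the directed union of the $\DD_{I\cap[0,\beta]}$ for $\beta\in I$, and the limit over it is the limit of the corresponding limits. This gives (b). Part (c) follows from (a) and (b), with $I=[\sigma,\beta)$ and with $I$ the class of all ordinals $\geq\sigma$.
\end{proof}

\begin{lem}\label{E}
The $2$-category $\eee$ is locally small. It is closed under small weighted limits and colimits of diagrams, which are computed pointwise.
\end{lem}

\begin{proof}
If $W'$ is $\sigma$-null, so is $[W,W']$. By Lemma \ref{limits}(b), the $2$-functor sending a $\sigma$-null groupoid to the constant diagram on $\DD_{\geq\sigma}$ is therefore locally an equivalence.

The vertices of a small diagram in $\eee$ are stationary from a common $\sigma$. After restriction to $\DD_{\geq\sigma}$, the whole diagram thus comes from a diagram in $\Gpd$. Its limits and colimits are then constant on $\DD_{\geq\sigma}$, and so they are stationary from some larger ordinal.

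Let $X,N$ be stationary from $\sigma$. The groupoid of transformations between their restrictions to $\DD_{\geq\sigma}$ is essentially small, by the first paragraph. Each arrow $\beta\to\alpha$ with $\beta\geq\sigma\geq\alpha$ factors through $u_{\sigma\alpha}$. Hence transformations $X\to N$, and modifications, are determined by their restrictions to $\DD_{\geq\sigma}$ and to the small category $\DD_{\leq\sigma}$. Isomorphisms of restrictions to $\DD_{\geq\sigma}$ lift by transport of structure. It follows that $\Hom(X,N)$ is essentially small.
\end{proof}

Call a diagram \emph{faithful} if it sends every arrow to a faithful functor. It is enough to check this for the arrows $u_{\beta0}$. Indeed, for any $g:\beta\to\alpha$, the composite $u_{\alpha0}\circ g$ is an automorphism of $\beta$ followed by $u_{\beta0}$. We write $Y_\beta=\DD(\beta,-)$, viewed as a diagram of discrete groupoids.

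\begin{prop}\label{B}
The $2$-category $\bbb$ is locally small and complete. Its objects are faithful diagrams, and include every $Y_\beta$. The $2$-functor $U$ is conservative and locally faithful, and has the left biadjoint $LZ=Y_0\times Z$.
\end{prop}

\begin{proof}
Each $M_\beta$ preserves limits, so the first assertion follows from Lemma \ref{E}.

If $X(u_{\alpha0})$ is faithful for all $\alpha<\beta$, then the projection $M_\beta X\to X_0$ is faithful, since a morphism of cones is determined by its components. By induction, the objects of $\bbb$ are faithful. A modification between $1$-cells of $\bbb$ is therefore determined by its component at $0$, so $U$ is locally faithful.

If a $1$-cell $f$ of $\bbb$ is an equivalence at all $\alpha<\beta$, then $M_\beta f$ is an equivalence, and hence so is $f_\beta$. By induction, $U$ is conservative.

On $\DD_{<\beta}$, the diagram $Y_\beta$ is constant at the set $\GG_\beta$. Hence $m_\gamma$ is a bijection for $0<\gamma\leq\beta$. At $\beta$, it is $\GG_\beta$ acting on itself by left translation. This action has no fixed point, so $M_\gamma Y_\beta=\emptyset=(Y_\beta)_\gamma$ for $\gamma>\beta$. Thus $Y_\beta\in\bbb$. The last argument also gives $Y_0\times Z\in\bbb$, and the Yoneda lemma gives $\Hom(Y_0\times Z,N)\simeq[Z,N_0]$.
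\end{proof}

\begin{prop}\label{J}
There is a $2$-functor $J:\Gpd\to\bbb$ with $UJ\cong\Id$ such that $\bbb(1,J-)$ is not birepresentable, where $1$ is the terminal object.
\end{prop}

\begin{proof}
Let $\Gamma_\beta=\bigoplus_{\alpha<\beta}\GG_\alpha$ be the restricted direct product. We define a normal pseudofunctor $\Theta:\DD^\op\to\Gpd$. Put $\Theta\beta=B\Gamma_\beta$, and send every arrow $\beta\to\alpha$ to the inclusion $B\Gamma_\alpha\to B\Gamma_\beta$. For $g:\gamma\to\beta$ and $h:\beta\to\alpha$, the composition constraint is given by
\[
c(g,h)=\begin{cases}h\in\GG_\beta\subseteq\Gamma_\gamma&\text{if }\beta<\gamma,\\ 1&\text{if }\beta=\gamma.\end{cases}
\]
This element centralizes $\Gamma_\alpha$, so it is a natural automorphism of the inclusion. For a further arrow $k:\delta\to\gamma$, the associativity axiom reads
\[c(g\circ k,h)\,c(k,g)=c(k,h\circ g)\,c(g,h).\]
Both sides equal $hg$ if $\gamma<\delta$; here we use $gh=hg$ when $\beta<\gamma$. Both equal $h$ if $\beta<\gamma=\delta$, and both equal $1$ if $\beta=\gamma=\delta$.

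Set $JZ=[\Theta-,Z]$. The group $\GG_\beta$ acts trivially on $(JZ)_\beta$, and $m_{\beta+1}$ is the canonical equivalence
\[[B(\Gamma_\beta\times\GG_\beta),Z]\simeq[B\GG_\beta,[B\Gamma_\beta,Z]].\]
At a limit ordinal $\lambda$, we have $M_\lambda JZ\simeq\lim_{\beta<\lambda}M_\beta JZ$, while $B\Gamma_\lambda$ is the colimit of the chain of the $B\Gamma_\beta$. So $m_\lambda$ is an equivalence by induction.

If $Z$ is $\sigma$-null, every functor $B\Gamma_\beta\to Z$ kills the factors $\GG_\alpha$ with $\alpha\geq\sigma$. The restriction of $JZ$ to $\DD_{\geq\sigma}$, constraints included, is then isomorphic to the constant diagram at $[B\Gamma_\sigma,Z]$. Hence $JZ$ is stationary from $\sigma$ and belongs to $\bbb$. Since $\Gamma_0$ is trivial, $UJ\cong\Id$.

Suppose that $x_0:1\to JZ_0$ were universal, and choose $\sigma$ such that $Z_0$ is $\sigma$-null. The groupoid $Z=B\GG_\sigma$ is $(\sigma+1)$-null. By Lemma \ref{limits}(c),
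\[\bbb(1,JZ)\simeq\lim_\DD JZ\simeq[B\Gamma_{\sigma+1},B\GG_\sigma].\]
Let $x:1\to JZ$ correspond to the projection $\Gamma_{\sigma+1}\to\GG_\sigma$. By universality, $x\cong J(f)x_0$ for some $f$. But the component of $x_0$ at $\sigma+1$ kills $\GG_\sigma$, and that of $x$ does not. This is a contradiction.
\end{proof}

\subsection{Colimits}

We now prove that $\bbb$ is reflective in $\eee$, and hence cocomplete. The difficulty is that there is a proper class of conditions to impose. We shall force those up to some level $\sigma$ without disturbing the later ones. For this we need two facts about amalgams.

\begin{lem}\label{tree}
Let $V\leftarrow P\to V'$ be faithful functors between small groupoids, with pushout $Z$.
\begin{enumerate}
\item[(a)] The functors $V\to Z$ and $V'\to Z$ are faithful.
\item[(b)] Suppose that a nontrivial finite group $H$ acts on the span, and that $V'$ has an equivariant functor to a set on which $H$ acts freely. Then $V^{hH}\to Z^{hH}$ is an equivalence.
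\end{enumerate}
\end{lem}

\begin{proof}
After a choice of base points, the span is a graph of groups. Its vertices are the components of $V$ and $V'$, its edges are the components of $P$, and $Z$ is its fundamental groupoid. Part (a) is the injectivity of the vertex groups \cite[I.5.2]{Serre}.

For an object $z$ of $Z$, the homotopy fibres $V_z$, $P_z$, $V'_z$ are thus equivalent to sets, namely to disjoint unions of coset spaces. The bipartite graph with vertices $V_z\amalg V'_z$ and edges $P_z$ is the Bass--Serre tree of the component of $z$ \cite[I.5.3]{Serre}.

For (b), let $z$ be an object of $Z^{hH}$. Then $H$ acts on this tree and preserves the bipartition. Since limits commute, the homotopy fibre of $V^{hH}\to Z^{hH}$ over $z$ is the set of fixed points of $V_z$.

A finite group acting on a tree without inversions fixes a vertex \cite[I.4.3]{Serre}. The actions on $V'_z$ and $P_z$ are free, so this vertex lies in $V_z$. It is the only fixed vertex, because the edges of the geodesic between two fixed vertices would be fixed. Hence every homotopy fibre is a point, and the functor is an equivalence.
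\end{proof}

Call a transformation of diagrams $X\to X'$ a \emph{$\bbb$-equivalence} if $\Hom(X',N)\to\Hom(X,N)$ is an equivalence for every $N\in\bbb$. These transformations are closed under pushouts and transfinite composition, and have the two-out-of-three property.

\begin{lem}\label{cell}
Let $X$ be a faithful diagram and $\beta>0$. There is a $\bbb$-equivalence $X\to X'$ with $X'$ faithful and with the following properties.
\begin{enumerate}
\item[(a)] $X_\alpha\to X'_\alpha$ is an equivalence for $\alpha>\beta$.
\item[(b)] As a groupoid with an action of $\GG_\beta$, $X'_\beta$ is the pushout of the faithful functors
\[X_\beta\xleftarrow{\ \mathrm{act}\ }\GG_\beta\times X_\beta\xrightarrow{\ 1\times m_\beta\ }\GG_\beta\times M_\beta X,\]
where $\GG_\beta$ acts on the products by left translation on the first factor.
\item[(c)] The naturality square
\[
\xymatrix{X_\beta\ar[r]\ar[d]_{m_\beta}&X'_\beta\ar[d]^{m_\beta}\\ M_\beta X\ar[r]\ar@{-->}[ur]&M_\beta X'}
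\]
has a diagonal filler, with isomorphisms in the two triangles which paste to that of the square.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=X_\beta$, $M=M_\beta X$ and $\GG=\GG_\beta$. Since $X$ is faithful, so are $m_\beta:V\to M$ and the projections $M\to X_\alpha$.

Let $\partial\subseteq Y_\beta$ be the subfunctor consisting of the arrows $u_{\beta\alpha}$ with $\alpha<\beta$. For any small groupoid $W$ and diagram $N$, restriction along $\partial\times W\to Y_\beta\times W$ is
\[[W,m_\beta]:[W,N_\beta]\to[W,M_\beta N].\]
So $\partial\times W\to Y_\beta\times W$ is a $\bbb$-equivalence. Put
\[P=(\partial\times M)\amalg_{\partial\times V}(Y_\beta\times V).\]
By closure under pushouts and two-out-of-three, $P\to Y_\beta\times M$ is a $\bbb$-equivalence. The identities of $M$ and $V$ correspond to compatible transformations $\partial\times M\to X$ and $Y_\beta\times V\to X$, and so give $P\to X$. Define
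\[X'=X\amalg_P(Y_\beta\times M).\]
Then $X\to X'$ is a $\bbb$-equivalence, and the transformation $Y_\beta\times M\to X'$ provides the filler in (c). For $\alpha>\beta$, both $P_\alpha$ and $(Y_\beta\times M)_\alpha$ are empty, which gives (a). We have $P_\beta=\GG\times V$, which gives (b).

It remains to prove that $X'$ is faithful. For $\alpha<\beta$, we have
\[
P_\alpha=P_0=M\amalg\big((\GG\setminus\{1\})\times V\big),\qquad X'_\alpha=X_\alpha\amalg_{P_0}(\GG\times M).
\]
Both functors out of $P_0$ are faithful. By Lemma \ref{tree}(a), $X_\alpha\to X'_\alpha$ is faithful. We now check the functors $X'(u_{\alpha0})$.

If $\alpha>\beta$, this functor is the composite $X_\alpha\to X_0\to X'_0$, so it is faithful.

If $\alpha<\beta$, then $u_{\alpha0}$ acts as the identity on $P$ and on $Y_\beta\times M$. So $X'_0\simeq X_0\amalg_{X_\alpha}X'_\alpha$, and Lemma \ref{tree}(a) applies.

Finally, let $\alpha=\beta$. We have $P_0=P_\beta\amalg_{\{1\}\times V}M$, so that $V\amalg_{P_\beta}P_0\simeq M$. Hence
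\[X'_\beta\simeq M\amalg_{P_0}(\GG\times M)\qquad\text{and}\qquad X'_0\simeq X_0\amalg_M X'_\beta .\]
The functor $P_0\to M$ is faithful, since its composite with $M\to X_0$ is. Applied to the first pushout, Lemma \ref{tree}(a) shows that $M\to X'_\beta$ is faithful. Applied to the second, it then shows that $X'_\beta\to X'_0$ is faithful.
\end{proof}

\begin{prop}\label{cocomplete}
The inclusion $\bbb\to\eee$ has a left biadjoint. Hence $\bbb$ is cocomplete.
\end{prop}

\begin{proof}
Given $X\in\eee$, we construct a $\bbb$-equivalence $X\to N$ with $N\in\bbb$.

\emph{Step 1: reduction to a faithful diagram.} For parallel arrows $f,f'$ of $X_\alpha$, write $f\sim f'$ if they are identified by every transformation from $X$ to an object of $\bbb$. This is a congruence on $X_\alpha$. The objects of $\bbb$ are faithful, so pseudonaturality gives
\[f\sim f'\iff X(g)f\sim X(g)f'\]
for each arrow $g$ of $\DD$ with domain $\alpha$. The quotients therefore form a faithful diagram, and the projection is a $\bbb$-equivalence.

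Where $X$ is constant, the displayed equivalence shows that the congruences at all levels agree. So the quotient is again in $\eee$. We may thus assume that $X$ is faithful and stationary from some $\sigma>0$.

\emph{Step 2: the levels up to $\sigma$.} Let $\theta=\aleph_{\sigma+1}$. Choose ordinals $0<\beta(i)\leq\sigma$ for $i<\theta$ so that each possible value occurs cofinally often. Define a chain $(X^i)_{i\leq\theta}$ with $X^0=X$. Obtain $X^{i+1}$ from $X^i$ by Lemma \ref{cell} with $\beta=\beta(i)$, and take colimits at limit stages. Filtered colimits preserve faithfulness, so every $X^i$ is faithful. Put $N=X^\theta$. Then $X\to N$ is a $\bbb$-equivalence.

For $0<\beta\leq\sigma$, the category $\DD_{<\beta}$ has fewer than $\theta$ arrows, and $\theta$ is regular. So $M_\beta$ preserves the colimit of the chain $(X^i)_{i<\theta}$. The fillers of Lemma \ref{cell}(c) occur at cofinally many stages. Hence $m_\beta:N_\beta\to M_\beta N$ is an equivalence.

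\emph{Step 3: the levels above $\sigma$.} By Lemma \ref{cell}(a), $X\to N$ is an equivalence at all $\alpha>\sigma$. So $N$ is stationary from $\sigma+1$, and Lemma \ref{limits}(c) shows that $m_\beta$ is an equivalence for $\beta>\sigma+1$. The remaining functor $m_{\sigma+1}$ is the composite
\[N_{\sigma+1}\simeq X_{\sigma+1}\to X_\sigma^{h\GG_\sigma}\to N_\sigma^{h\GG_\sigma}.\]
The first arrow is an equivalence because $X$ is stationary from $\sigma$.

For the second, let $H$ be a nontrivial finite subgroup of $\GG_\sigma$. We claim that $X_\sigma^{hH}\to(X^i_\sigma)^{hH}$ is an equivalence for all $i\leq\theta$. A successor step with $\beta(i)<\sigma$ does not change level $\sigma$. A successor step with $\beta(i)=\sigma$ is covered by Lemma \ref{cell}(b) and Lemma \ref{tree}(b). At limit stages, we use that $(-)^{hH}$ preserves filtered colimits of groupoids, as $H$ is finite. This proves the claim.

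Finally, $\GG_\sigma$ is the directed union of its nontrivial finite subgroups. So $(-)^{h\GG_\sigma}$ is the limit of the functors $(-)^{hH}$, and the second arrow is an equivalence as well. Thus $N\in\bbb$. Cocompleteness now follows from Lemma \ref{E}.
\end{proof}

\begin{theo}[Conservative Triangles]\label{COUNTER}
There are a locally small, complete and cocomplete $2$-category $\bbb$ and $2$-functors
\[
\xymatrix{\Gpd\ar[rr]^-{J}\ar[dr]_-{\Id}&&\bbb\ar[dl]^-{U}\\ &\Gpd\ar@{}[u]|-{\cong}& }
\]
with the following properties.
\begin{enumerate}
\item $U$ is conservative and has a left biadjoint.
\item Every diagram $\overline{\cD}{}^{Y}_{X}$ is of almost descent.
\item $J$ preserves small weighted bilimits but has no left biadjoint.
\end{enumerate}
\end{theo}

\begin{proof}
Combine Propositions \ref{B}, \ref{J} and \ref{cocomplete}. The comparison $\cK$ is locally faithful because $U$ is, which gives (2). The argument of Corollary \ref{conservative} shows that $J$ preserves small weighted bilimits.
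\end{proof}

\section{On the hierarchy of heights}\label{sec:strict}

We finish by applying the dual of Theorem \ref{MAIN} to the biadjunction $L\dashv U$ of Section \ref{sec:almost}. Recall that heights are now defined by bicolimits.

\begin{prop}\label{strict}
For every ordinal $\alpha$, some object of $\bbb$ has height exactly $\alpha+1$.
\end{prop}

\begin{proof}
The terminal object $1$ has no height. Otherwise, since $\bbb$ and $\Gpd$ are cocomplete, the dual of Theorem \ref{MAIN} with $\kappa=\infty$ would make $\bbb(1,J-)$ birepresentable.

For $N\in\bbb$ and $\beta>0$, we have
\[
\bbb(Y_\beta,N)\simeq N_\beta\simeq\lim_{\alpha\in\DD_{<\beta}}\bbb(Y_\alpha,N),\qquad\qquad\bbb(1,N)\simeq\lim_{\alpha\in\DD}\bbb(Y_\alpha,N).
\]
So, in $\bbb$, each $Y_\beta$ is a bicolimit of the earlier ones, and $1$ is a large bicolimit of all of them.

If $\cH_{\alpha+1}=\cH_\alpha$, this class is closed under all bicolimits. It contains $Y_0\cong L1$, hence every $Y_\beta$, and hence $1$. This is impossible.
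\end{proof}

\begin{coro}
For each small infinite regular cardinal $\kappa$ and each $\kappa$-admissible $\Phi$, there is a right biadjoint with $\Phi$-cocomplete domain whose heights are all less than $\kappa$ and are unbounded in $\kappa$.

In particular, there is a right biadjoint along which left biadjoints lift for all $2$-categories with codescent objects, but which is not a finite composite of pseudopremonadic pseudofunctors.
\end{coro}

\begin{proof}
Restrict $U$ to the full sub-$2$-category $\bbb_\kappa$ of objects of height less than $\kappa$. It contains the objects $LZ$ and is closed under $\Phi$-bicolimits. The left biadjoints at the stages $\alpha<\kappa$ of the dual tower take values in $\bbb_\kappa$, so the tower of $\bbb_\kappa$ is the restriction of that of $\bbb$. By Proposition \ref{recognition}, heights in $\bbb_\kappa$ agree with heights in $\bbb$. The first assertion now follows from Proposition \ref{strict}.

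For $\kappa=\omega$, lifting follows from the dual of Corollary \ref{finite}. For a pseudopremonadic pseudofunctor, all heights are at most $1$. Left biadjoints preserve bicolimits and retracts, so for a composite of $n$ such pseudofunctors all heights are at most $n$. In $\bbb_\omega$ they are unbounded.
\end{proof}

\end{document}
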